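\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\mk}{\mathbf{m}_k}
\newcommand{\des}{\operatorname{des}}
\newcommand{\bit}{\itshape\bfseries}

\begin{document}
\title[Unimodality in conjugacy classes]{Descents and Degrees:
Unimodality in Conjugacy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the descent number has a unimodal distribution on every
conjugacy class of every symmetric group $\sS_n$. The same holds for the degree
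(or cyclic descent number), with exactly one family of exceptions: the
fixed-point-free involutions for $n\ge4$. These distributions need not be
log-concave. The proof rests on a weaker quadratic inequality which is preserved
by Hadamard products and can be verified using the complex zeros of shifted
necklace polynomials. The inequality also turns the known central limit theorems
into local ones.
\end{abstract}

\maketitle

\section{Introduction}

The Eulerian numbers, which count the permutations $\nu\in\sS_n$ according to
their descent number
$$
\des(\nu)=\#\{1\le j\le n-1:\nu(j)>\nu(j+1)\},
$$
are one of the standard examples of a unimodal sequence: they weakly increase
and then weakly decrease. This paper asks whether that shape survives when the
cycle type of $\nu$ is prescribed. Let $\sC_\lambda$ be the conjugacy class
given by a partition $\lambda=(1^{m_1}2^{m_2}\cdots)$ of $n$, and let
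$B_{\lambda,d}$ be the number of $\nu\in\sC_\lambda$ with $\des(\nu)=d$.

Exact formulas for these numbers go back to Gessel and Reutenauer \cite{GR},
Diaconis, McGrath and Pitman \cite{DMP}, and Fulman \cite{F1}. They are
alternating sums, from which the shape is hard to read. Kim and Lee \cite{KL}
proved a central limit theorem, and Kares \cite{Ka} showed that the values taken
by $\des$ on a class form an interval. Guo and Zeng \cite{GZ} proved unimodality
for the classes $(2^m)$ and for the set of all involutions. For another union of
classes, the derangements, Alexandersson \cite{A} has recently proved
real-rootedness. In \S\ref{sec:main} we settle the question for all classes.

\begin{theorem}\label{A}
For every partition $\lambda$ of every $n\ge1$, the sequence
$B_d=B_{\lambda,d}$ is unimodal. Moreover, for all $d$,
\begin{equation}\label{ineq}
(n+2)\big(B_d^2-B_{d-1}B_{d+1}\big)+(B_d-B_{d-1})(B_{d+1}-B_d)\ge0 .
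\end{equation}
\end{theorem}

The second term cannot be dropped, since log-concavity fails for infinitely many
classes (see Example~\ref{inv}, and compare \cite{BBS}). In particular, the
theorem cannot be reached through real-rootedness.

The {\it degree} $\deg(\nu)$, also called the cyclic descent number, is the
number of $j$ modulo $n$ with $\nu(j)>\nu(j+1)$. It is the least degree of a
covering map of the circle which permutes $n$ points as $\nu$ does \cite{PZ}.
Zakeri \cite{Z} counted the $n$-cycles of each degree, proved asymptotic
normality, and suggested on numerical grounds that the distribution is unimodal.
Let $N_{\lambda,d}$ be the number of $\nu\in\sC_\lambda$ with $\deg(\nu)=d$.

\begin{theorem}\label{B}
Let $\lambda$ be a partition of $n\ge2$. The sequence $N_{\lambda,d}$ is
unimodal if and only if $\lambda$ is not of the form $(2^m)$ with $m\ge2$. If
$\lambda$ is not of the form $(2^m)$ or $(2^m3^2)$ with $m\ge0$, the sequence
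also satisfies \eqref{ineq}, with $n+1$ in place of $n+2$.
\end{theorem}

Both results depend on a general principle. Let $\sP_n$ be the set of real
polynomials $p(k)$ of degree exactly $n$ with $p(0)=0$. For $p\in\sP_n$ define
the sequence $h(p)=(h_a)_{a\in\ZZ}$ and the numbers $D_a=D_a(p)$ by
\begin{gather}
\sum_a h_at^a=(1-t)^{n+1}\sum_{k\ge1}p(k)\,t^k,\label{hdef}\\
D_a=(n+2)(h_a^2-h_{a-1}h_{a+1})+(h_a-h_{a-1})(h_{a+1}-h_a).\notag
\end{gather}
We call $p$ {\it tame} if $h(p)$ is non-negative, has no internal zeros, and
$D_a\ge0$ for all $a$. In \S\ref{sec:tame} we prove

\begin{theorem}\label{C}
Let $p\in\sP_n$, and let $q\in\sP_m$ be tame. Then $h(q)$ is unimodal. If $p$ is
tame, so is $pq$. If $h(p)$ is non-negative and unimodal, so is $h(pq)$.
\end{theorem}

Multiplying the polynomials amounts to taking the Hadamard product of their
generating series. This operation is known to preserve real-rootedness of the
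numerator (Wagner \cite{W}), ultra log-concavity (Br\"and\'en, Ferroni and
Jochemko \cite{BFJ}) and log-concavity (Liu and Mao \cite{LM}), but not
unimodality \cite{FH}. Tameness lies between the last two properties.

Theorem~\ref{C} reduces our problem to classes whose cycles all have the same
length. Their polynomials are products of shifted necklace polynomials, which in
general are not tame. In \S\ref{sec:rect} we assemble these products one real
irreducible factor at a time. In the middle of the sequence, tameness is passed
on by total positivity of order two, in the sense of \cite{K}. Near the two ends
total positivity fails, and we use rapid growth instead. The initial cases are
listed in Table~\ref{tab} and can be checked by hand. The method does not give
the position of the peak.

\section{Preliminaries}\label{sec:pre}

\subsection{The binomial basis}

The polynomials $e_{M,a}(k):=\binom{M+k-a}{M}$, $1\le a\le M$, form a basis for
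the polynomials of degree at most $M$ which vanish at $0$. Definition
\eqref{hdef} says that $p=\sum_{a=1}^nh_a\,e_{n,a}$ and that $h_a=0$ for all
other $a$. For every complex $\alpha$,
\begin{equation}\label{mult}
(k-\alpha)\,e_{M,a}=(a-\alpha)\,e_{M+1,a}+(M+1-a+\alpha)\,e_{M+1,a+1}.
\end{equation}
The {\bit mirror} of $p\in\sP_n$ is $p^*(k):=(-1)^np(-k)$. Since
$e_{n,a}^*=e_{n,n+1-a}$, we have $h_a(p^*)=h_{n+1-a}(p)$ and
$D_a(p^*)=D_{n+1-a}(p)$. Let $\ell(p)$ be the least positive integer which is
not a zero of $p$. By \eqref{hdef}, the first and last non-zero terms of $h(p)$
have the indices
$$
\ell=\ell(p)\qquad\text{and}\qquad r=n+1-\ell(p^*).
$$

\subsection{The numbers $B_{\lambda,d}$ and $N_{\lambda,d}$}

Write $\mu$ and $\varphi$ for the M\"obius and Euler functions, and set
$$
F_i(k):=\sum_{d|i}\mu(d)\,k^{i/d},\qquad f_i:=\frac{F_i}{i},\qquad
P_{i,m}(k):=\binom{f_i(k)+m-1}{m}.
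$$
The {\bit necklace polynomial} $f_i$ takes integer values on $\ZZ$. Define
$$
P_\lambda:=\prod_iP_{i,m_i},\qquad
Q_\lambda(k):=\frac{n}{k+m_1-1}\,P_\lambda(k).
$$
Then $P_\lambda\in\sP_n$, and $Q_\lambda\in\sP_{n-1}$ for $n\ge2$. The formula
of \cite{GR,DMP,F1} is
\begin{equation}\label{GR}
\sum_{\nu\in\sC_\lambda}\binom{n+k-\des(\nu)-1}{n}=P_\lambda(k),
\quad\text{that is,}\quad B_{\lambda,d}=h_{d+1}(P_\lambda).
\end{equation}
Its counterpart for the degree comes from Fulman's work on shuffles followed by
a cut \cite{F2}. For convenience we include a proof, which adapts the orbit
count of \cite{PZ,Z}.

\begin{lemma}\label{ful}
For $n\ge2$ we have $N_{\lambda,d}=h_d(Q_\lambda)$.
\end{lemma}

\begin{proof}
Fix $k\ge2$. The map $\mk(x)=kx$ of $\RR/\ZZ$ has $k-1$ fixed points, and
$f_i(k)$ orbits of each period $i\ge2$. So there are $(k-1)Q_\lambda(k)/n$
multisets of periodic orbits whose periods form $\lambda$. Each lifts to a
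non-decreasing real sequence $(x_j)_{j\in\ZZ}$ with $x_{j+n}=x_j+1$, in $n$ ways
up to adding an integer to all terms. There is a unique strictly increasing
$\Phi:\ZZ\to\ZZ$ with $x_{\Phi(j)}=kx_j$. It satisfies $\Phi(j+n)=\Phi(j)+kn$
and reduces modulo $n$ to a permutation of type $\lambda$. Conversely, a
strictly increasing $\Phi$ with these two properties arises from exactly one
such sequence, namely $x_j=\lim_{l\to\infty}\Phi^l(j)/(nk^l)$. Adding $1$ to the
sequence adds $(k-1)n$ to $\Phi$. Hence there are $(k-1)Q_\lambda(k)$ maps
$\Phi$ up to adding multiples of $(k-1)n$.

Now count those which reduce to a given $\nu$ of degree $d$. There are $k-1$
choices for $\Phi(1)$. The $n$ increments $\Phi(j+1)-\Phi(j)$ are positive, are
prescribed modulo $n$, and have sum $kn$, while their least possible values have
sum $dn$. So they can be chosen in $\binom{n+k-d-1}{n-1}$ ways. Thus
$Q_\lambda=\sum_dN_{\lambda,d}\,e_{n-1,d}$.
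\end{proof}

For $i\ge2$ and $\lambda=(i^m)$ we write
$Q_{i,m}:=Q_\lambda=\frac{im}{k-1}P_{i,m}$. Since $F_i(1)=0$ and
$F_i'(1)=\varphi(i)$, we have $Q_{i,m}(1)=\varphi(i)$.

\begin{example}\label{inv}
Let $\lambda=(2^m)$. Then $B_{\lambda,1}=1$, $B_{\lambda,2}=\binom m2$ and
$B_{\lambda,3}\sim m^5/120$, so $B_{\lambda,d}$ is not log-concave for large
$m$. Also $Q_\lambda(1)=1$ and $Q_\lambda(2)=2m$, which gives $N_{\lambda,1}=1$
and $N_{\lambda,2}=0$. For $m\ge2$ the class has more than one element, so
$N_{\lambda,d}$ is not unimodal. For $m=3$ it is $1,0,9,2,3$.
\end{example}

\subsection{Zeros of shifted necklace polynomials}

Let $i\ge3$. The Taylor coefficients of $y\mapsto F_i(e^y)$ are
$\frac{i^l}{l!}\prod_{p|i}(1-p^{-l})$, the product being over primes. So $f_i$
has positive derivative on $[1,\infty)$. It follows from the definition that
$f_i^*=f_i+f_{i/2}$ if $i\equiv2\pmod4$, and $f_i^*=f_i$ otherwise. Thus $f_i^*$
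also vanishes at $1$ and increases on $[1,\infty)$. On $[-1,1]$ we have
$|f_i|<1$, because $i$ has fewer than $i$ divisors. These remarks prove

\begin{lemma}\label{real}
Let $i\ge3$ and $j\ge1$. The real zeros of $F_i$ lie in $[-1,1]$ and include $0$
and $\pm1$. For even $i$, the polynomial $F_i+ij$ has no real zero. For odd $i$
it has one real zero $-s$, which is simple, with $s>1$ and $f_i(s)=j$.
\end{lemma}

Put $E_i(\rho):=\sum_{d|i,\,d>1}|\mu(d)|\rho^{i/d}$. Both $F_i(z)$ and
$F_i^*(z)$ differ from $z^i$ by at most $E_i(|z|)$. Hence, for $j\ge0$ and
$\rho>0$,
\begin{equation}\label{disk}
E_i(\rho)+ij\le\rho^i\quad\Longrightarrow\quad
\text{all zeros of $F_i+ij$ lie in $|z|\le\rho$}.
\end{equation}
Summing a geometric series, and using $E_4(\rho)=\rho^2$, we get
\begin{equation}\label{E}
E_i(\rho)\le\frac{\rho^{\lfloor i/2\rfloor+1}}{\rho-1}\quad(\rho>1),\qquad
E_i(\rho)\le\rho^{i-2}\quad(i\ge4,\ \rho\ge2).
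\end{equation}

\section{Tame polynomials}\label{sec:tame}

\subsection{Tameness vs.\ unimodality}

For $p\in\sP_n$ we can write
\begin{equation}\label{D}
D_a=(n+1)h_a^2+h_a(h_{a-1}+h_{a+1})-(n+3)h_{a-1}h_{a+1}.
\end{equation}
If the three terms are non-negative and $h_a^2\ge h_{a-1}h_{a+1}$, the
inequality of arithmetic and geometric means gives $D_a\ge0$.

We need a one-sided notion. Say that $p$ is {\bit tame up to} $L$ if $h_a>0$ for
$\ell\le a\le\min(r,L+1)$ and $D_a\ge0$ for $a\le L$. Tameness is the case
$L=\infty$. If $p$ and $p^*$ are both tame up to $L$, and $2L\ge n$, then $p$ is
tame.

Consider the column vectors
$$
w_a=w_a(p):=\begin{pmatrix}h_a-h_{a-1}\\ a\,h_a+(n+2-a)\,h_{a-1}\end{pmatrix}.
$$
Their entries are the coefficients of $e_{n+1,a}$ in $p$ and in $kp$. Expanding
the determinant shows that
$$
D_a=\det(w_a,w_{a+1}).
$$

\begin{lemma}\label{turn}
If $p$ is tame up to $L$, then $\det(w_a,w_b)\ge0$ for $a<b\le L+1$. Conversely,
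if $h(p)$ is non-negative and $\det(w_a,w_b)\ge0$ for all $a<b$, then $h(p)$ is
unimodal and $p$ is tame.
\end{lemma}

\begin{proof}
For $a\le L+1$, the vector $w_a$ lies in the open upper half-plane if
$\ell\le a\le r+1$, and vanishes otherwise. The inequalities $D_a\ge0$ say that
the argument of $w_a$ is non-decreasing in this range. This gives the first
claim.

For the second, suppose $a<b$, $h_a<h_{a-1}$ and $h_b>h_{b-1}$. Then $w_a$ is in
the open second quadrant and $w_b$ is in the open first quadrant, so
$\det(w_a,w_b)<0$. This contradiction shows that $h(p)$ is unimodal, and in
particular has no internal zeros.
\end{proof}

\subsection{Linear factors and products}

\begin{lemma}\label{lin}
Let $p$ be tame up to $L$, and let $\alpha\in\RR$. If $p$ vanishes at every
integer strictly between $0$ and $\alpha$, then $\hat p=(k-\alpha)p$ is tame up
to $L$.
\end{lemma}

\begin{proof}
The hypothesis means $-\ell(p^*)\le\alpha\le\ell(p)$. By \eqref{mult},
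\begin{align*}
\hat h_a&=(a-\alpha)h_a+(n+2-a+\alpha)h_{a-1},\\
\hat w_a&=(a-\alpha)w_a+(n+3-a+\alpha)w_{a-1},
\end{align*}
and every coefficient which multiplies a non-zero $h$ or $w$ is non-negative.
The sequence $\hat h$ vanishes outside $[\ell,r+1]$. For $a\le L+1$ we have
$\hat h_a\ge0$, with strict inequality if $\ell<a\le r$. This gives the required
positivity. For $a\le L$, bilinearity and Lemma~\ref{turn} give
$\det(\hat w_a,\hat w_{a+1})\ge0$.
\end{proof}

For non-negative sequences write $u\preceq v$ if $u_cv_{c'}\ge u_{c'}v_c$
whenever $c<c'$. This is the likelihood ratio order, and it is transitive on
non-zero sequences. Indeed, let $u\preceq v\preceq y$, $c<c'$ and
$u_{c'}y_c>0$. A positive term of $v$ at an index $\le c'$ forces $v_{c'}>0$,
and one at an index $\ge c$ forces $v_c>0$. So both are positive, and
multiplying the two given inequalities yields $u_cy_{c'}\ge u_{c'}y_c$.

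\begin{proof}[Proof of Theorem~\ref{C}]
The first assertion is contained in Lemma~\ref{turn}. The zeros of $e_{M,a}$ are
consecutive integers, one of which is $0$. Adjoining them in order of increasing
absolute value, we see from Lemma~\ref{lin} that $e_{M,a}\,q$ is tame. In
particular, $h(pq)=\sum_ah_a(p)\,h(e_{n,a}q)$ is non-negative whenever $h(p)$
is.

Let $K$ be the non-negative matrix with entries $K_{ac}=h_c(e_{n+1,a}\,q)$,
$1\le a\le n+1$. Since
$$
e_{n+1,a}=\frac{k+n+1-a}{n+1}\,e_{n,a},\qquad
e_{n+1,a+1}=\frac{k-a}{n+1}\,e_{n,a},
$$
we have, for $1\le a\le n$,
$$
\begin{pmatrix}K_{ac}\\K_{a+1,c}\end{pmatrix}
=\frac1{n+1}\begin{pmatrix}n+1-a&1\\-a&1\end{pmatrix}w_c(e_{n,a}\,q).
$$
The square matrix has positive determinant and $e_{n,a}q$ is tame. By
Lemma~\ref{turn}, each row of $K$ is $\preceq$ the next one. By transitivity,
all $2\times2$ minors of $K$ are non-negative.

Expanding $p$ and $kp$ in the basis $e_{n+1,a}$ gives
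\begin{equation}\label{wK}
w_c(pq)=\sum_aK_{ac}\,w_a(p).
\end{equation}
If $p$ is tame, the Cauchy--Binet formula and Lemma~\ref{turn} show that $pq$ is
tame. If $h(p)$ is unimodal, write its sequence of differences as $u-v$, where
$u,v\ge0$ and the support of $u$ lies to the left of that of $v$. Then
$u\preceq v$, so $uK\preceq vK$ by Cauchy--Binet. Consequently $uK-vK$ cannot
have a negative term before a positive one. By \eqref{wK} this is the sequence
of differences of $h(pq)$.
\end{proof}

\subsection{Quadratic factors}

Call $p\in\sP_n$ {\bit steep up to} $a$ if $p(1)\ge0$ and
$p(k)\ge(2n+4)\,p(k-1)$ for all integers $2\le k\le a$.

\begin{lemma}\label{steep}
Let $p$ be steep up to $a\ge1$. Then $h_a>0$ if $a\ge\ell(p)$, and $D_a\ge0$ if
$h_{a+1}\ge0$.
\end{lemma}

\begin{proof}
Write $(1-(n+3)t)(1-t)^{n+1}=\sum_l(-1)^l\gamma_lt^l$. The $\gamma_l$ are the
elementary symmetric functions of positive numbers with sum $2n+4$, so
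$\gamma_{l+1}\le(2n+4)\gamma_l$. For $1\le c\le a$, the alternating sum
$$
h_c-(n+3)h_{c-1}=\sum_{l=0}^{c-1}(-1)^l\gamma_l\,p(c-l)
$$
therefore has terms of non-increasing size, and is non-negative. Both claims
follow, the second by \eqref{D}.
\end{proof}

Let $z$ be a non-real number with real part $\alpha$ and imaginary part $\beta$.
We call $z$ {\bit admissible} at a pair $(a,b)$ of positive integers if
\begin{equation}\label{adm}
\Theta:=(a-\alpha)(b+\alpha)-\beta^2\ \ge\ (a+b)\sqrt{\frac{1+\beta^2}{3}}.
\end{equation}
When $a+b$ is fixed, $\Theta$ is concave in $a$, so the admissible values of $a$
form an interval.

\begin{lemma}\label{quad}
Let $p\in\sP_n$ be tame up to $L$, let $z$ be non-real, and put
$\hat p=(k-z)(k-\bar z)\,p$. Suppose that every pair of positive integers with
$a+b=n+3$ and $a\le L+1$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $z$ is admissible at $(a,b)$;
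\item[(b)] $\hat p$ is steep up to $a$;
\item[(c)] $\hat p^*$ is steep up to $b$;
\item[(d)] $h_a(\hat p)>0$ and $D_a(\hat p)\ge0$.
\end{enumerate}
Then $\hat p$ is tame up to $L$.
\end{lemma}

\begin{proof}
Two applications of \eqref{mult} show that $(k-z)(k-\bar z)\,e_{M,c}$ equals
\begin{equation}\label{ker}
(u^2+\beta^2)\,e_{M+2,c}+(2uv+u+v-2\beta^2)\,e_{M+2,c+1}
+(v^2+\beta^2)\,e_{M+2,c+2},
\end{equation}
where $u=c-\alpha$ and $v=M+1-c+\alpha$. Put $U=a-\alpha$, $V=b+\alpha$ and
$S=a+b$.

The first and last non-zero terms of $\hat h$ have the indices $\ell$ and $r+2$.
We first show that $\hat h_a>0$ for $\ell\le a\le\min(r+2,L+1)$. In cases (b)
and (c) this is Lemma~\ref{steep}, and in case (d) it is assumed. In case (a),
use \eqref{ker} with $M=n$. It expresses $\hat h_a$ as a combination of
$h_{a-2},h_{a-1},h_a$, with outer coefficients at least $\beta^2>0$ and middle
coefficient $2\Theta-S>0$. The three terms are non-negative and one is positive.

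Next we show that $D_a(\hat p)\ge0$ for $a\le L$. This is trivial unless
$1\le a\le n+2$. By the positivity just proved and Lemma~\ref{steep}, only case
(a) needs attention. Formula \eqref{ker} with $M=n+1$ expresses $\hat w_a$ and
$\hat w_{a+1}$ in terms of $w_{a-2},\dots,w_{a+1}$ by the matrix
$$
\begin{pmatrix}
*&2\Theta-1+U-V&U^2+\beta^2&0\\
0&V^2+\beta^2&2\Theta-1-U+V&*
\end{pmatrix},
$$
where the stars are positive. We have $(U-V)^2=S^2-4\Theta-4\beta^2$ and
$(U^2+\beta^2)(V^2+\beta^2)=\Theta^2+\beta^2S^2$. So the central minor equals
$$
3\Theta^2-(1+\beta^2)S^2+1+4\beta^2,
$$
which is positive by \eqref{adm}. The entries $2\Theta-1\pm(U-V)$ then have
positive product and positive sum, so they are positive. Thus all $2\times2$
minors are non-negative, and Cauchy--Binet and Lemma~\ref{turn} finish the
proof.
\end{proof}

\begin{lemma}\label{crit}
A non-real $z$ is admissible at $(a,b)$ in each of these cases:
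\begin{enumerate}
\item[(i)] $|z|^2\le5/2$ and $a,b\ge3$;
\item[(ii)] $|z|^2\le4/3$, $a\ge2$ and $b\ge3$;
\item[(iii)] $|z|\le2c/3$, $a,b\ge c$ and $a+b\ge3c$, for some integer $c\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Theta=ab-(b-a)\alpha-|z|^2$. If $|z|^2\le x$, the Cauchy--Schwarz
inequality shows that \eqref{adm} follows from
\begin{equation}\label{CS}
ab-x\ge\sqrt{\tfrac43(1+x)(a^2-ab+b^2)}.
\end{equation}
This condition is symmetric in $a$ and $b$. For (i), let $3\le a\le b$. The left
side is at least $13b/6$ and the right side is at most $b\sqrt{14/3}<13b/6$. For
(ii), only $a=2$ remains, and there \eqref{CS} becomes $(b-3)(b+4)\ge0$. For
(iii), by concavity it suffices to take $\{a,b\}=\{c,yc\}$ with $y\ge2$. With
$x=4c^2/9$ we have $1+x\le5c^2/9$, so it is enough that
$(y-\frac49)^2\ge\frac{20}{27}(y^2-y+1)$. This is $21y^2-12y-44\ge0$, which
holds for $y\ge2$.
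\end{proof}

\section{Classes with equal cycle lengths}\label{sec:rect}

This section is devoted to the proof of

\begin{theorem}\label{rect}
The polynomial $P_{i,m}$ is tame for all $i,m\ge1$. The polynomial $Q_{i,m}$ is
tame for all $i\ge3$ and $m\ge1$ with $(i,m)\ne(3,2)$.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{l|l}
\toprule
$p$ & $h(p)$\\
\midrule
$P_{2,1}$ & $1$\\
$P_{2,2}$ & $1,\ 1,\ 1$\\
$P_{2,3}$ & $1,\ 3,\ 7,\ 3,\ 1$\\
$P_{2,4}$ & $1,\ 6,\ 27,\ 37,\ 27,\ 6,\ 1$\\
$P_{2,5}$ & $1,\ 10,\ 76,\ 220,\ 331,\ 220,\ 76,\ 10,\ 1$\\
$P_{2,6}$ & $1,\ 15,\ 176,\ 897,\ \dots$\\
$P_{2,7}$ & $1,\ 21,\ 357,\ 2885,\ \dots$\\
$P_{2,8}$ & $1,\ 28,\ 658,\ 7871,\ \dots$\\
$P_{2,9}$ & $1,\ 36,\ 1128,\ 19018,\ \dots$\\
$P_{3,2}$ & $3,\ 15,\ 21,\ 1$\\
\midrule
$Q_{3,2}$ & $2,\ 6,\ 30,\ 2$\\
$Q_{3,3}$ & $2,\ 18,\ 288,\ 888,\ 918,\ 126$\\
$Q_{4,2}$ & $2,\ 32,\ 356,\ 640,\ 214,\ 16$\\
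$Q_{5,2}$ & $4,\ 170,\ 3960,\ 19870,\ 30740,\ 15462,\ 2320,\ 50$\\
$Q_{6,1}$ & $2,\ 42,\ 54,\ 22$\\
$Q_{10,1}$ & $4,\ 950,\ 19680,\ 99250,\ 153860,\ 77466,\ 11320,\ 350$\\
\bottomrule
\end{tabular}
\vspace*{3mm}
\caption{\sl The initial cases, computed from \eqref{hdef}. The upper rows begin
with $h_2$ and the lower rows with $h_1$. The last two rows appear in \cite{Z}.}
\label{tab}
\end{table}

The displayed part of each row of Table~\ref{tab} is log-concave, except at
$a=2$ for $Q_{3,2}$ and $Q_{3,3}$. There $D_2=-72$ and $D_2=1800$ respectively.
So every complete row other than $Q_{3,2}$ belongs to a tame polynomial.

The polynomial $P_{1,m}=e_{m,1}$ is tame. By Lemma~\ref{lin}, $P_{i,m}$ is tame
whenever $Q_{i,m}$ is. It remains to treat $P_{2,m}$ and the $Q_{i,m}$. We use
induction on $m$. Up to a positive constant, the step from $j$ to $j+1$ is
multiplication by $F_i+ij$.

Steepness will be verified with the help of the ratios
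$$
R_{u,v}(m):=\binom{v+m-1}{m}\Big/\binom{u+m-1}{m}
=\prod_{l=0}^{m-1}\frac{v+l}{u+l}=\prod_{y=u}^{v-1}\Big(1+\frac my\Big)
$$
for integers $1\le u\le v$. The last expression is a convex function of the real
variable $m\ge0$, with value $1$ at $0$. Hence an inequality
$R_{u,v}(m)\ge\gamma m+\gamma'$ with $\gamma'>1$ which holds at some $m_0>0$
holds for all $m\ge m_0$. We refer to this as {\bit persistence}.

\subsection{Cycles of length two}

For these classes \eqref{ker} gives the recurrence used in \cite{GZ}. Let
$m\ge6$ and assume that $P_{2,m-1}$ is tame. The new factor $k^2-k+2m-2$ has
$\alpha=1/2$ and $\beta^2=2m-9/4$. With $S=a+b=2m+1$, condition \eqref{adm}
reads
\begin{equation}\label{two}
a-\frac32-\frac{a^2-a-3}{S}\ge\sqrt{\frac S3-\frac34}.
\end{equation}
Set $c=4$ if $m\le12$, and $c=\lfloor\sqrt{2m}\rfloor\ge5$ if $m\ge13$. Then
\eqref{two} holds for $a=c+1$. For $m\le12$, one checks
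$7/2-17/S\ge\sqrt{S/3-3/4}$ at the seven values $S=13,15,\dots,25$. For $m\ge13$
we have $c^2+1\le S\le(c+1)^2$, so the left side is at least
$c-\frac32-\frac{c-4}{c^2+1}\ge c-\frac85$, and
$(c-\frac85)^2\ge\frac13(c+1)^2-\frac34$ for $c\ge5$. As $\Theta$ is concave and
invariant under $a\mapsto2m+2-a$, we get admissibility for $c+1\le a\le m+2$.

Since $P_{2,m}(1)=0$, steepness amounts to the inequalities
$R_{\binom{k-1}2,\binom k2}(m)\ge4m+4$ for $k\ge3$. We have
$$
R_{1,3}(6)=28,\qquad R_{3,6}(10)=45.5,\qquad R_{6,10}(13)>58 .
$$
By persistence, the inequality holds for $k=3,4,5$ when $m\ge6,10,13$
respectively. For $k\ge6$ it holds when $m\ge k^2/2$. Indeed, at $m=k^2/2$,
Jensen's inequality for the convex function $y\mapsto\log(1+m/y)$ bounds the
ratio below by
$$
\Big(1+\frac k{k-2}\Big)^{k-1}\ge e\,2^{k-1}\ge2k^2+4 .
$$
Thus $P_{2,m}$ is steep up to $c$ if $m\ge10$. If $6\le m\le9$ it is steep up to
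$3$, and Table~\ref{tab} supplies condition (d) at $a=4$.

By Lemma~\ref{quad}, $P_{2,m}$ is tame up to $m+1$. The identity
$P_{2,m}^*(k)=P_{2,m}(k+1)$ gives $h_a=h_{2m+2-a}$, so $P_{2,m}$ is tame.

\subsection{Cycles of length three}

Here and below we use the formula
\begin{equation}\label{mirror}
Q_{i,j}^*(k)=\frac{ij}{k+1}\binom{f_i^*(k)+j-1}{j}\quad(i\text{ even}),\qquad
Q_{i,j}^*(k)=\frac{ij}{k+1}\binom{f_i(k)}{j}\quad(i\text{ odd}).
\end{equation}
For odd $i\ge3$, with $s$ as in Lemma~\ref{real}, it shows that
\begin{equation}\label{van}
Q_{i,j}(-k)=0\qquad\text{for all integers }0<k<s.
\end{equation}

Let $m=j+1\ge4$ and assume that $Q_{3,j}$ is tame. We have
$$
k^3-k+3j=(k+s)(k^2-sk+s^2-1),\qquad s^3-s=3j,\quad s>2 .
$$
By \eqref{van} and Lemma~\ref{lin}, $(k+s)Q_{3,j}$ is tame. For the quadratic
factor, $\alpha=s/2$, $\beta^2=3s^2/4-1$ and $a+b=s^3-s+3$. Condition
\eqref{adm} reduces to $b(a-s)\ge s^2-1$. This holds whenever $a\ge s+1$, since
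then
$$
b(a-s)\ge b+(a-s)-1=s^3-2s+2\ge s^2-1 .
$$
For the remaining $a$ we need $Q_{3,m}(k)\ge(6m+2)\,Q_{3,m}(k-1)$ for
$2\le k<s+1$. For $k=2$ the ratio of the two values is $3m(m+1)/2\ge6m+2$. For
$k=3$ it is $\frac12R_{2,8}(m)$; as $\frac12R_{2,8}(4)=33>26$, persistence
applies.

For $k\ge4$ put $u=f_3(k-1)$ and $v=f_3(k)=u+k(k-1)$. Since $k-1<s$, we have
$u<j$, so $m\ge m_0:=u+2$. Also $m_0\ge v/2$, with equality for $k=4$, because
$u/v=(k-2)/(k+1)$. Therefore
$$
\frac{k-2}{k-1}R_{u,v}(m_0)\ge\frac23\Big(\frac32\Big)^{k(k-1)}
\ge2k(k-1)(k-2)+14=6m_0+2 .
$$
By persistence and Lemma~\ref{quad}, $Q_{3,m}$ is tame.

\subsection{A single cycle}

Let $i\ge3$, $i\ne6,10$. We claim that the zeros of $F_i$ satisfy $|z|^2\le4/3$.
For prime powers $i$ they are $0$ or roots of unity. Otherwise apply
\eqref{disk} with $\rho^2=4/3$. If $i$ has exactly two prime divisors, then
$i\ge12$ and
$$
E_i(\rho)\rho^{-i}\le\rho^{-i/2}+\rho^{-2i/3}+\rho^{-5i/6}
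\le(\tfrac34)^3+(\tfrac34)^4+(\tfrac34)^5<1 .
$$
If it has more, then $i\ge30$, and $E_i(\rho)\rho^{-i}\le\rho^{-14}/(\rho-1)<1$
by \eqref{E}.

Now build $Q_{i,1}=F_i/(k-1)$ from the tame polynomial $k$. First adjoin all the
other linear factors, including $k+1$, by Lemmas \ref{real} and \ref{lin}. Then
adjoin the quadratic factors by Lemma~\ref{quad}. Condition (b) holds for $a=1$.
Condition (c) holds for $b\le2$, since $\hat p^*(1)=0\le\hat p^*(2)$. All other
pairs are admissible by Lemma~\ref{crit}(ii). Together with Table~\ref{tab},
this shows that $Q_{i,1}$ is tame for every $i\ge3$.

\subsection{Repeated cycles of length at least four}

Fix $i\ge4$. The factor $F_i+ij$ now contains several quadratics, and we need
steepness after each of them. Two lemmas provide it.

\begin{lemma}\label{growth}
Let $k\ge2$, $j\ge\max\{2,(k-1)^2\}$, and let $p$ be $Q_{i,j}$ or $Q_{i,j}^*$.
Then $p(k)\ge2i(j+1)\,p(k-1)$.
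\end{lemma}

\begin{proof}
Let $k=2$. The claim for $Q_{i,j}^*$ is trivial, as it vanishes at $1$. Put
$f=f_i(2)$. Then $f=3$ for $i=4$, while for $i\ge5$ we get
$f\ge3\cdot2^{i-2}/i>i-1$ from \eqref{E}. In both cases
$\binom{f+1}2\ge3\varphi(i)$. Hence
$Q_{i,j}(2)\ge3ij\,\varphi(i)\ge2i(j+1)Q_{i,j}(1)$.

Let $k\ge3$ and $p(k-1)\ne0$. By \eqref{mirror}, the ratio $p(k)/p(k-1)$ is at
least $\frac{k-2}{k-1}R_{u,v}(j)$, where $u=g(k-1)$, $v=g(k)$, and $g$ is $f_i$
or $f_i^*$. (For odd $i$, use $\frac{v-l}{u-l}\ge\frac{v+l}{u+l}$.) By
persistence it suffices to bound this at $j=(k-1)^2$. For $(i,k)=(4,3)$ we have
$\frac12R_{3,18}(4)=199.5>40$.

In all other cases $i\le(2k-3)(k-1)^{i-4}$. So for $0\le l<(k-1)^2$, \eqref{E}
gives
\begin{align*}
i(v+l)&\ge k^{i-2}(k^2-1),\\
i(u+l)&\le(k-1)^{i-2}\big((k-1)^2+1+2k-3\big)=(k-1)^{i-2}(k^2-1).
\end{align*}
Since $(k/(k-1))^{k-1}\ge9/4$, it is enough to check that
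$$
\frac{k-2}{k-1}\Big(\frac94\Big)^{(i-2)(k-1)}\ge2i\big((k-1)^2+1\big).
$$
This holds for $(i,k)=(5,3)$ and $(4,4)$, because $(9/4)^6>129$. Raising $i$ or
$k$ by one multiplies the left side by more than $5$ and the right side by at
most $2$.
\end{proof}

Let $j\ge1$, and let $(p,q)$ be either
$$
(Q_{i,j},\ F_i+ij)\qquad\text{or}\qquad(Q_{i,j}^*,\ F_i^*+(-1)^iij).
$$
List the monic real irreducible factors of $q$ in non-decreasing order of the
real parts of their zeros. A {\bit stage} is a polynomial $pq_1$, where $q_1$ is
the product of an initial part of this list. By \eqref{van}, Lemma~\ref{lin}
applies to the linear factor of $q$, if there is one, wherever it occurs in the
list.

\begin{lemma}\label{order}
Every stage is non-negative at the positive integers. If $k\ge2$ is an integer,
$\gamma>0$ and $p(k)\ge\gamma\,p(k-1)$, then every stage satisfies the same
inequality.
\end{lemma}

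\begin{proof}
The polynomial $p$ is non-negative at the positive integers. By \eqref{van}, it
vanishes at those which lie to the left of a real zero of $q$. This proves the
first claim.

For the second, we may assume $p(k-1)>0$. Then $0\le q(k-1)<q(k)$, since $q$
increases on $[1,\infty)$. It suffices to show $|q_1(k)|\ge|q_1(k-1)|$. This is
clear if all zeros of $q_1$ have real part at most $k-\frac12$. Otherwise all
zeros of $q_2=q/q_1$ have real part greater than $k-\frac12$. Then
$0<|q_2(k)|\le|q_2(k-1)|$, and the claim follows by division.
\end{proof}

\noindent{\it The case $m=2$.}
By Table~\ref{tab} we may assume $i\ge6$. The zeros of $F_i+i$ satisfy
$|z|^2\le5/2$. Indeed, for $\rho^2=5/2$ we have $\rho^6-E_6(\rho)>7$, and for
$i\ge7$ the bound \eqref{E} gives $\rho^i-E_i(\rho)\ge\rho^i/2\ge i$.

Pass from $Q_{i,1}$ to $Q_{i,2}$ through the stages, using Lemmas \ref{lin} and
\ref{quad} with $L=\infty$. Pairs with $a,b\ge3$ are admissible by
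Lemma~\ref{crit}(i), and condition (c) holds for $b\le2$ as before. It remains
to see that the stages are steep up to $2$. For the last one this follows from
Lemma~\ref{growth}. The others have degree at most $2i-2$, so by
Lemma~\ref{order} it is enough that
$$
Q_{i,1}(2)/Q_{i,1}(1)=F_i(2)/\varphi(i)\ge4i .
$$
The ratio is $27$ for $i=6$, is $60$ for $i=8$, and is at least
$3\cdot2^{i-2}/i\ge4i$ for $i\ge9$.

For $i=7$ the ratio is only $21$, but \eqref{disk} puts all the zeros in
$|z|\le3/2$. Adjoin the linear factor first. It multiplies the ratio by
$(2+s)/(1+s)\ge7/5$, making it greater than $28$, and no later factor decreases
it. Thus $Q_{i,2}$ is tame for all $i\ge4$.

\medskip
\noindent{\it The case $m=j+1\ge3$.}
Assume that $Q_{i,j}$, and hence its mirror, is tame. Set
$$
c=\lfloor\sqrt j\rfloor+2\ge3,\qquad L=ij+1-c .
$$
Then $j\ge c-1$ and $(c-2)^2\le j\le c(c-2)\le c^4/27$, the last inequality
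being equivalent to $(c-3)^2(c+6)\ge0$. For $\rho=2c/3\ge2$, the quotient
$\rho^i/i$ increases with $i$, so \eqref{E} gives
$$
\rho^i-E_i(\rho)\ge\frac34\rho^i\ge\frac{3i}{16}\rho^4=\frac{ic^4}{27}\ge ij .
$$
By \eqref{disk}, the zeros of $q$ lie in $|z|\le2c/3$ for both choices of
$(p,q)$.

Every stage is steep up to $c-1$. For the last stage, apply Lemma~\ref{growth}
with $j+1$ in place of $j$. The other stages have degree at most $i(j+1)-2$, so
the required ratio is at most $2i(j+1)$, and Lemmas \ref{growth} and \ref{order}
supply it.

At each quadratic step, $a+b\ge ij+2\ge4c-2\ge3c$. If $c\le a\le L+1$, then also
$b\ge c$, and the pair is admissible by Lemma~\ref{crit}(iii). If $a<c$,
condition (b) holds. By Lemmas \ref{lin} and \ref{quad}, all stages are tame up
to $L$. Using both choices of $(p,q)$, we find that $Q_{i,j+1}$ and its mirror
are tame up to $L$. Their degree is $i(j+1)-1$, and
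$$
2L-\big(i(j+1)-1\big)=i(j-1)+3-2c\ge4(c-2)+3-2c>0 .
$$
So $Q_{i,j+1}$ is tame. This completes the proof of Theorem~\ref{rect}.\qed

\section{The shape of the distributions}\label{sec:main}

\subsection{Unimodality}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorems \ref{rect} and \ref{C}, the product $P_\lambda$ is tame and
$h(P_\lambda)$ is unimodal. Now use \eqref{GR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{ful} the sequence in question is $h(Q_\lambda)$. If $m_1\ge1$,
then $Q_\lambda=(n/m_1)P_{\lambda'}$, where $\lambda'$ is $\lambda$ with one
part $1$ removed. So $Q_\lambda$ is tame.

If $m_1=0$ and $\lambda$ has a part $i\ge3$, then $Q_\lambda$ is a positive
multiple of $Q_{i,m_i}\prod_{l\ne i}P_{l,m_l}$. Unless $\lambda=(2^m3^2)$, we
can choose $i$ with $(i,m_i)\ne(3,2)$, and $Q_\lambda$ is tame by Theorems
\ref{rect} and \ref{C}. If $\lambda=(2^m3^2)$, then $h(Q_{3,2})=(2,6,30,2)$ is
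unimodal, and so is $h(Q_\lambda)$ by the last assertion of Theorem~\ref{C}.

The remaining classes are $(2^m)$. The case $m=1$ is trivial, and $m\ge2$ was
treated in Example~\ref{inv}.
\end{proof}

\subsection{Local limits}

Tameness also controls the individual probabilities, including those at the
peak. Let $\phi$ denote the standard normal density.

\begin{corollary}
For each $j$, let $X_j$ be the descent number of a uniformly chosen element of a
conjugacy class, or the degree of a uniformly chosen element of a class not of
type $(2^m)$ or $(2^m3^2)$. Suppose that $(X_j-\mu_j)/\sigma_j$ converges in
distribution to the standard normal law, for some constants $\mu_j$ and
$\sigma_j\to\infty$. Then
$$
\sup_{d\in\ZZ}\Big|\sigma_j\,{\mathbb P}(X_j=d)
-\phi\Big(\frac{d-\mu_j}{\sigma_j}\Big)\Big|\longrightarrow0 .
$$
\end{corollary}

By \cite{KL}, the hypothesis holds for descents whenever $n\to\infty$ and the
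proportion of fixed points tends to a limit less than $1$. By \cite{Z}, it holds
for the degree of $n$-cycles.

\begin{proof}
For a tame polynomial, $1/h_a$ is convex on the support of $h$. To see this, put
$x=h_{a-1}/h_a$ and $y=h_{a+1}/h_a$; we need $x+y\ge2xy$. If $xy\le1$, this
follows from $x+y\ge2\sqrt{xy}$. If $xy>1$, then \eqref{D} gives
$x+y\ge(n+3)xy-(n+1)\ge2xy$.

Let $g_j$ take the value $\sigma_j{\mathbb P}(X_j=d)$ at $(d-\mu_j)/\sigma_j$.
Extend it so that $1/g_j$ is affine between consecutive points of the support,
and by $0$ elsewhere. Then $g_j$ is unimodal. Its integral over an interval
differs from the corresponding probability by $O(\max_d{\mathbb P}(X_j=d))$,
which tends to $0$ because the limit law is continuous. So these integrals
converge to those of $\phi$.

Since $\phi$ is strictly monotone on each side of $0$, the modes of $g_j$ tend
to $0$. Monotonicity then gives $g_j(x)\to\phi(x)$ for each $x\ne0$. The convex
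functions $1/g_j$ thus converge on a dense set, and hence uniformly on compact
sets. By unimodality, $g_j\to\phi$ uniformly on $\RR$.
\end{proof}

\end{document}
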